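\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{sketch}{Sketch of main result}

\newcommand{\uL}{\underline{L}}
\newcommand{\uH}{\underline{\mathcal{H}}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cg}{\mathring{g}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\title[Marginally outer trapped surfaces in arbitrary null hypersurfaces]{Marginally outer trapped surfaces in arbitrary null hypersurfaces of a perturbed black hole}
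\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le showed that each nearly spherically symmetric incoming null hypersurface of a perturbed Schwarzschild spacetime contains a locally unique marginally trapped surface. We remove the symmetry assumption. In a perturbation of size $\epsilon$ of a compact piece of a subextremal Kerr--Newman horizon, every incoming null hypersurface which crosses a layer of width $C\epsilon$ around the horizon contains exactly one marginally outer trapped surface. The constants do not depend on the hypersurface. In vacuum, a suitably centred layer of width $C\epsilon^2$ suffices. Examples with two such surfaces in one hypersurface show that both orders are optimal. For a layer of fixed width, the result holds uniformly for all advanced times.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec 1}
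\noindent
In ingoing coordinates the Schwarzschild metric of mass $m$ is
\begin{align*}
-\Big(1-\frac{2m}{r}\Big)\d v^2+2\,\d v\,\d r+r^2\cg,
\end{align*}
where $\cg$ is the metric of the unit sphere. The outgoing radial light rays diverge in $r>2m$ and converge in $r<2m$, where the spheres of symmetry are trapped in the sense of Penrose \cite{Pe}. The cross-sections of the event horizon $r=2m$ are the borderline case, and so are those of the Kerr and Kerr--Newman horizons.

\begin{definition}
A closed spacelike surface of codimension two is a marginally outer trapped surface (MOTS) if its future outgoing null expansion is zero. It is marginally trapped if, in addition, its future incoming null expansion is non-positive.
\end{definition}

In a dynamical spacetime, MOTS locate the black hole without reference to the far future. In a spacelike hypersurface they exist between barriers by Andersson--Metzger \cite{AM} and Eichmair \cite{Ei}, and their stability theory is due to Andersson--Mars--Simon \cite{AMS}.

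This paper is about MOTS in null hypersurfaces. Le \cite[theorem 10.9]{Le} considered a perturbed Schwarzschild spacetime and an incoming null hypersurface which is close to a spherically symmetric one in a Sobolev norm with at least four derivatives. He found a marginally trapped surface in it, unique in a small Sobolev ball. An \cite{An} and An--Han \cite{AHan} constructed MOTS in the leaves of a given null foliation in gravitational collapse. An--He proved existence and uniqueness in the leaves of a given foliation of a perturbed Schwarzschild spacetime \cite{AH1}, and in the leaves of a specially constructed foliation of a perturbed subextremal Kerr spacetime \cite{AH2}. Roesch--Scheuer \cite{RS} obtained existence between barriers by a curvature flow, assuming an inequality for the shear and the curvature along the hypersurface; see also Lambert--Scheuer \cite{LS}. Each of these results restricts the geometry of the null hypersurface. We only ask that the hypersurface extend smoothly across a thin layer.

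\begin{sketch}
Let $g$ be a perturbation of small size $\epsilon$ of a Schwarzschild or subextremal Kerr--Newman metric near a compact piece of the event horizon.
\begin{enumerate}[label=\alph*.]
\item Every incoming null hypersurface which crosses a layer of width $C\epsilon$ around the horizon contains exactly one MOTS. This MOTS is strictly stable. Neither $C$ nor the required smallness of $\epsilon$ depends on the hypersurface.
\item If $g$ is vacuum and the layer is centred on an outgoing null hypersurface through a MOTS, the width $C\epsilon^2$ suffices.
\item Both statements become false if $C$ is replaced by a small constant.
\end{enumerate}
\end{sketch}

The main theorem \ref{thm 6.2} holds in any dimension, and assumes neither a background metric nor a field equation. Statements a and b are its corollary \ref{cor 6.3}, and c is theorem \ref{thm 8.1}. Theorem \ref{thm 7.2} treats the whole Kerr--Newman horizon at once, for all $C^3$-small perturbations and a layer of fixed width. It fails for extremal black holes.

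The incoming expansion of a cross-section is the expansion of the null hypersurface itself. For an arbitrary hypersurface it need not have a sign, even in the Schwarzschild spacetime, and this is why the result is stated for MOTS. The surface is marginally trapped whenever the hypersurface is non-expanding to the future in the layer, as the hypersurfaces of \cite{Le} are.

The proof has four parts.
\begin{enumerate}[label=\roman*.]
\item \emph{Formula of the outgoing null expansion in section \ref{sec 3}.} In coordinates which are constant along the generators, the expansion is an elliptic operator in divergence form. The uniform estimates differentiate its coefficients only along the generators.
\item \emph{Estimate of the null hypersurface in section \ref{sec 4}.} A hypersurface which crosses a layer of width $\delta$ has slope $O(\delta^{-1/2})$ and second fundamental form $O(\delta^{-1})$. Otherwise its generators would leave the region or focus before getting across.
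\item \emph{Perturbation of the outgoing null expansion in section \ref{sec 5}.} If the trapped and untrapped regions are separated by a layer of width $\nu$, the gradient of a MOTS is $O(\nu)$ in a weighted $L^2$ sense. The large coefficients from ii then produce errors of size $\nu/\delta$, and we obtain a comparison principle.
\item \emph{Construction of the surface in section \ref{sec 6}.} Existence follows from barriers and classical elliptic theory.
\end{enumerate}

\section{Perturbation of a black hole metric near the horizon}\label{sec 2}
In this section, we state the hypotheses of the main theorem and verify them for perturbed black holes. All objects are smooth unless otherwise stated.

\subsection{Horizon layers}
Let $(M,g)$ be a spacetime of dimension $n+2\geq3$ and signature $(-,+,\dots,+)$, with connection $D$ and curvature $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. Let $t$ be a function with timelike gradient which increases to the future, and let $T$ be the future unit normal of its level sets. Norms of spacetime tensors refer to the Riemannian metric $g+2T^\flat\otimes T^\flat$.

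Let $u$ be an optical function, which here means that $L=Du$ is a nonzero future null vector field. We regard its level sets $\calC_u$ as outgoing; $u$ increases outwards. Let $\Pi$ be the orthogonal complement of $T$ and $L$, and let $N$ be the null vector in their span with $g(N,L)=1$. Put
\begin{align*}
H=D^2u,\qquad \chi=H|_\Pi,\qquad \alpha=g(R(\cdot,L)L,\cdot)|_\Pi,\qquad \Theta=\Box u=\tr\chi .
\end{align*}
Thus $\Theta$ is the null expansion of $\calC_u$. Differentiating $g(L,L)=0$ gives
\begin{gather}
H(L,\cdot)=0,\qquad (D_XH)(L,Y)=-g(D_XL,D_YL),\label{eqn 2.1}\\
(D_LH)|_\Pi=-\chi^2-\alpha,\qquad L\Theta=-|\chi|^2-\Ric(L,L).\label{eqn 2.2}
\end{gather}

\begin{definition}\label{def 2.1}
We say that $(M,g,u,t)$ has a horizon layer of width $\nu>0$, with constant $\Lambda\geq1$, if the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} On $M$, we have $|t|,|D^2t|,|H|,|DH|,|R|\leq\Lambda$ and $\Lambda^{-1}\leq|Dt|,|L|\leq\Lambda$.
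\item\label{H2} Where $|u|\geq\nu$, we have $u\,\Theta>0$.
\item\label{H3} Where $|u|\leq\nu$, we have $N\Theta\geq\Lambda^{-1}$ and
\begin{align*}
|\Theta|+|\Ric(L,L)|+|\chi|^2+|\alpha|^2+\big|\d\Theta|_\Pi\big|^2\leq\Lambda\nu .
\end{align*}
\end{enumerate}
\end{definition}

\subsection{Perturbations of a model}
\begin{definition}\label{def 2.2}
A model is a spacetime $(M_0,g_0,u_0,t)$ as above such that $\chi=0$ on the horizon $\{u_0=0\}$ and $\Box_{g_0}u_0=\lambda u_0$ with a smooth positive function $\lambda$. Fix a compact set $\mathcal K\subset M_0$. An $\epsilon$-perturbation of the model is a metric $g$ on an open set $M\subset\mathcal K$, together with an optical function $u$ of $g$, such that
\begin{align*}
\|g-g_0\|_{C^2(M)}+\|u-u_0\|_{C^3(M)}\leq\epsilon .
\end{align*}
\end{definition}

The Schwarzschild spacetime with the double null coordinate $u_0=s$ of \cite[section 2]{Le} is a model, with $\lambda=r^{-1}(2m+s)^{-1}$. The metrics of \cite[definition 2.3]{Le} are $O(\epsilon)$-perturbations of it with $u=s$. By lemma \ref{lem 7.1} below, a neighbourhood of any subextremal Kerr--Newman horizon is a model too.

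\begin{proposition}\label{pro 2.3}
There are $\epsilon_0,C,\Lambda>0$, depending only on the model and $\mathcal K$, such that the following hold for $0<\epsilon\leq\epsilon_0$.
\begin{enumerate}[label=\alph*.]
\item Every $\epsilon$-perturbation has a horizon layer of width $C\epsilon$ with constant $\Lambda$.
\item Suppose also that $M_0$ is a product with first coordinate $u_0$, that $u=u_0$, and that $M=(-u_1,u_1)\times\calC_0$. If $g$ is vacuum and $\Theta$ vanishes somewhere on each generator of $\calC_0$, then the width can be taken to be $C\epsilon^2$.
\end{enumerate}
\end{proposition}
The last condition in b centres the layer. It holds if some cross-section of $\calC_0$ is a MOTS.

\begin{proof}
The quantities in definition \ref{def 2.1} depend smoothly on the $2$-jet of $g$ and the $3$-jet of $u$, so they are within $O(\epsilon)$ of their model values. This gives \ref{H1}. On the horizon of the model, $\chi$, $\alpha$, $\Ric(L,L)$ and $\d\Theta|_\Pi$ vanish by definition \ref{def 2.2} and \eqref{eqn 2.2}, and $N\Theta=\lambda$. Hence on $M$
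\begin{align*}
|\chi|+|\alpha|+|\Ric(L,L)|+\big|\d\Theta|_\Pi\big|+|N\Theta-\lambda|=O(\epsilon+|u|),\qquad \Theta=\lambda u+O(\epsilon),
\end{align*}
which proves a.

In case b we have $L\Theta=-|\chi|^2=O(\epsilon^2)$ on $\calC_0$. The generators have bounded affine length by \ref{H1}, so $\Theta=O(\epsilon^2)$ on $\calC_0$. In the layer given by a, the derivative $\partial_u\Theta=\lambda+O(\epsilon)$ lies between two positive constants. Integrating it from $\calC_0$ gives \ref{H2}, and the bound for $\Theta$ in \ref{H3}, with $\nu=C\epsilon^2$. The remaining terms in \ref{H3} are zero or $O(\epsilon^2)$.
\end{proof}

\section{Formula of the outgoing null expansion}\label{sec 3}
In this section, we parameterise the cross-sections of a null hypersurface and write their expansion in divergence form.

\subsection{Parameterisation of sections}
\begin{definition}
An incoming null hypersurface is a null hypersurface $\uH$, possibly with boundary, whose generators are transversal to the level sets of $u$, and which contains a closed connected spacelike surface $S$ meeting each generator exactly once. It crosses the layer $\{|u|\leq\delta\}$ if $u$ takes all values in $[-\delta,\delta]$ on every generator.
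\end{definition}

A null geodesic which is tangent to some $\calC_u$ at one point is a generator of $\calC_u$. So transversality holds as soon as $u$ is non-constant on each generator.

We label the points of $\uH$ by $(u,x)$, where $x\in S$ labels the generator. Then $\uL=\partial_u$ is a past null vector field with $g(\uL,L)=1$. A \emph{section} is a graph $\Sigma_f=\{u=f(x)\}\subset\uH$. Every closed connected embedded spacelike surface of dimension $n$ in $\uH$ is a section, because it covers $S$ and the sheets of the covering are ordered by $u$.

Let $\gamma(u,x)$ be the metric of $S_u=\uH\cap\calC_u$. For $X,Y$ tangent to $S_u$ define
\begin{align*}
\uchi(X,Y)=g(D_X\uL,Y),\qquad \eta(X)=H(\uL,X),\qquad \omega=H(\uL,\uL).
\end{align*}
Norms of these tensors refer to $\gamma$. Since $g(\uL,L)=1$,
\begin{align}\label{eqn 3.1}
\partial_u\gamma=2\uchi,\qquad D_{\uL}\uL=-\omega\uL,\qquad D_X\uL=\uchi X-\eta(X)\uL .
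\end{align}

\subsection{The expansion of a section}
The tangent vectors of $\Sigma_f$ are $X+(Xf)\uL$, so its metric is $\gamma_f(x)=\gamma(f(x),x)$. Let $\nabla f$ be the gradient for $\gamma_f$, regarded as a vector tangent to $S_u$. The outgoing null normal of $\Sigma_f$ with $g(\ell,\uL)=1$ is $\ell=L-\nabla f-\frac12|\nabla f|^2\uL$. Denote its expansion by $\theta[f]$. In the identity
\begin{align*}
L=\ell+\big(\nabla f+|\nabla f|^2\uL\big)-\tfrac12|\nabla f|^2\uL,
\end{align*}
the term in brackets is the gradient of $f$ on $\Sigma_f$. The divergence of $L$ along $\Sigma_f$ is the trace of $H$ over $T\Sigma_f$, which is $\Theta+2\eta(\nabla f)+\omega|\nabla f|^2$. Therefore
\begin{align}\label{eqn 3.2}
\theta[f]=-\Delta_{\gamma_f}f+\Theta+2\eta(\nabla f)+\big(\omega+\tfrac12\tr\uchi\big)|\nabla f|^2,
\end{align}
with coefficients evaluated at $(f(x),x)$. This formula is well known; compare \cite{An,Le,RS}.

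Suppose that $\uH$ crosses some layer. We use $\gamma_0=\gamma(0,\cdot)$ as a reference metric on $S$, and let $J(u,x)$ be the density of the volume of $\gamma$ relative to that of $\gamma_0$. Then
\begin{align}\label{eqn 3.3}
J(f)\,\theta[f]=-\dv_{\gamma_0}\big(A(f)\,\d f\big)+P(f)+B(f)\cdot\d f+Q(f)(\d f,\d f),
\end{align}
where $A(f)$ stands for $A(f(x),x)$, and so on, and
\begin{align*}
A=J\gamma^{-1},\qquad P=J\Theta,\qquad B=2J\gamma^{-1}\eta,\qquad Q=J\big(\omega+\tfrac12\tr\uchi\big)\gamma^{-1}.
\end{align*}

\section{Estimate of the incoming null hypersurface}\label{sec 4}
In this section, we bound the coefficients of \eqref{eqn 3.3}, knowing about $\uH$ only that it crosses $\{|u|\leq\delta\}$. In sections \ref{sec 4} and \ref{sec 5} we assume definition \ref{def 2.1}, and all constants depend only on $n$ and $\Lambda$.

\subsection{Slope and second fundamental form}
Since $\uL$ is null and $g(\uL,L)=1$, there is a vector $p\in\Pi$, the slope of $\uH$, with
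\begin{align}\label{eqn 4.1}
\uL=N+p-\tfrac12|p|^2L .
\end{align}
The unit tangent vectors of $S_u$ are $e=E-g(E,p)L$, where $E\in\Pi$ is a unit vector. By \eqref{eqn 2.1},
\begin{align}\label{eqn 4.2}
\eta(e)=H(N,E)+\chi(p,E),\qquad \omega=H(N+p,N+p).
\end{align}

\begin{lemma}\label{lem 4.1}
If $\uH$ crosses $\{|u|\leq\delta\}$, then $\delta\leq C$ and
\begin{align*}
&|\uL|+|p|^2+|\omega|\leq C\delta^{-1} &&\text{for }|u|\leq\delta,\\
&|\uchi|\leq C\delta^{-1},\quad |\partial_u\tr\uchi|\leq C\delta^{-2},\quad C^{-1}\gamma_0\leq\gamma\leq C\gamma_0 &&\text{for }|u|\leq\delta/2 .
\end{align*}
\end{lemma}
\begin{proof}
Fix a generator and let $y=-\partial_ut>0$. As $\uL$ is null, $y$, $|\uL|$ and $1+|p|^2$ are comparable. Thus $|\omega|\leq Cy$ by \eqref{eqn 4.2}. By \eqref{eqn 3.1} we have $\partial_uy=-D^2t(\uL,\uL)-\omega y$, so
\begin{align*}
|\partial_u\log y|\leq Cy,\qquad\text{while}\qquad \int_{-\delta}^{\delta}y\,\d u\leq2\Lambda .
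\end{align*}
Hence $\max y\leq C\min y\leq C/\delta$ on $[-\delta,\delta]$. This proves the first line. It also gives $\delta\leq C$, since $y\geq c$.

For $\uchi$ we use the classical bound for solutions of a Riccati equation which do not blow up. Let $e$ be a unit tangent vector of $S_u$ which is parallel along the generator modulo $\uL$, and let $z=\uchi(e,e)$. Then
\begin{align}\label{eqn 4.3}
\partial_uz=-|\uchi e|^2-\omega z-g(R(e,\uL)\uL,e).
\end{align}
In the curvature term we may add a multiple of $\uL$ to $e$ so as to make it orthogonal to $T$. Its Riemannian norm is then $1$, so this term is $O(\delta^{-2})$. Thus $\partial_uz\leq-\frac12z^2+C_1\delta^{-2}$ on $[-\delta,\delta]$.

Let $C_2=\max\{9,2\sqrt{C_1}\}$. Wherever $|z|\geq C_2/\delta$ we have $\partial_uz\leq-\frac14z^2$. If $z\leq-C_2/\delta$ at a point with $|u|\leq\delta/2$, then $z$ blows up before $u$ has increased by $\delta/2$. If $z\geq C_2/\delta$ there, it blows up before $u$ has decreased by $\delta/2$. Both are impossible, because $\uH$ is smooth for $|u|\leq\delta$. So $|\uchi|\leq C/\delta$. The other two bounds follow from the trace of \eqref{eqn 4.3} and from $\partial_u\gamma=2\uchi$.
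\end{proof}

\subsection{Estimate of the coefficients}
Put $\tau=\nu/\delta$, and assume $\tau\leq\frac12$.

\begin{lemma}\label{lem 4.2}
On $\uH\cap\{|u|\leq\nu\}$ we have
\begin{align*}
|\eta|\leq C,\qquad|\partial_u\eta|\leq C\delta^{-1},\qquad|\partial_u\omega|\leq C\delta^{-2},\qquad\partial_u\Theta\geq\Lambda^{-1}-C\sqrt\tau .
\end{align*}
\end{lemma}
\begin{proof}
By \ref{H3}, \eqref{eqn 2.2} and lemma \ref{lem 4.1},
\begin{align}\label{eqn 4.4}
\big(|\chi|+|\alpha|+\big|\d\Theta|_\Pi\big|\big)|p|\leq C\sqrt\tau,\qquad |L\Theta|\,|p|^2\leq C\tau .
\end{align}
The bounds for $\eta$ and $\partial_u\Theta$ now follow from \eqref{eqn 4.2} and \eqref{eqn 4.1}. Let $H'=D_{\uL}H$. By \eqref{eqn 3.1},
\begin{align*}
\partial_u\omega=H'(\uL,\uL)-2\omega^2,\qquad(\partial_u\eta)(e)=H'(\uL,e)+\eta(\uchi e)-2\omega\eta(e),
\end{align*}
so only the terms with $H'$ remain to be estimated.

Let $Y=N+p$, so that $|Y|^2\leq C/\delta$. The vector $D_{\uL}L=D_YL$ is orthogonal to $L$, and its component in $\Pi$ has length $|\eta|$. Hence \eqref{eqn 2.1} gives
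\begin{align*}
H'(L,L)=0,\qquad H'(L,Y)=-|\eta|^2,\qquad|H'(L,E)|\leq|\eta||\chi| .
\end{align*}
Since $|H'|\leq C/\delta$, we obtain $H'(\uL,\uL)=H'(Y,Y)+O(\delta^{-1})=O(\delta^{-2})$. In the same way $H'(\uL,e)=H'(Y,E)+O(\delta^{-1})$. Finally, by \eqref{eqn 4.1}, \eqref{eqn 2.2} and \eqref{eqn 4.4},
\[
H'(Y,E)=(D_YH)(Y,E)-\tfrac12|p|^2\big[(D_LH)(N,E)-(\chi^2+\alpha)(p,E)\big]=O(\delta^{-1}).\qedhere
\]
\end{proof}

\begin{proposition}\label{pro 4.3}
If $\tau$ is sufficiently small, then for $|u|\leq\nu$, with norms referring to $\gamma_0$,
\begin{align*}
&c\gamma_0^{-1}\leq A\leq C\gamma_0^{-1},&&|P|\leq C\nu,&&|B|\leq C,&&|Q|\leq C\delta^{-1},\\
&|\partial_uA|\leq C\delta^{-1},&&\partial_uP\geq c,&&|\partial_uB|\leq C\delta^{-1},&&|\partial_uQ|\leq C\delta^{-2}.
\end{align*}
\end{proposition}
\begin{proof}
We have $c\leq J\leq C$ and $\partial_uJ=J\tr\uchi$. Thus
\begin{align*}
\partial_uP=J(\partial_u\Theta+\Theta\tr\uchi)\geq J(\Lambda^{-1}-C\sqrt\tau-C\tau).
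\end{align*}
The other bounds follow directly from \ref{H3} and the two lemmas.
\end{proof}

\section{Perturbation of the outgoing null expansion}\label{sec 5}
In this section, we compare a MOTS with an arbitrary section. We assume that $\uH$ crosses $\{|u|\leq\delta\}$ and that $\tau=\nu/\delta$ is small enough for proposition \ref{pro 4.3}. Integrals, pointwise norms and the $L^2$ norm $\|\cdot\|$ refer to $(S,\gamma_0)$.

\subsection{Estimate of a MOTS}
\begin{lemma}\label{lem 5.1}
If $\theta[f]\leq0$, then $f<\nu$. If $\theta[f]\geq0$, then $f>-\nu$.
\end{lemma}
\begin{proof}
By \eqref{eqn 3.2}, $\theta[f]\geq\Theta$ at a maximum of $f$ and $\theta[f]\leq\Theta$ at a minimum. Now use \ref{H2}.
\end{proof}

\begin{lemma}\label{lem 5.2}
If $\tau$ is sufficiently small and $\theta[f]=0$, then for every $\phi\in C^1(S)$
\begin{align*}
\|\phi\,\d f\|\leq C\nu\big(\|\phi\|+\|\d\phi\|\big).
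\end{align*}
\end{lemma}
\begin{proof}
We have $|f|<\nu$ by lemma \ref{lem 5.1}. Multiply \eqref{eqn 3.3} by $f\phi^2$ and integrate by parts. Proposition \ref{pro 4.3} gives
\begin{align*}
c\|\phi\,\d f\|^2\leq C\nu\|\phi\,\d f\|\big(\|\d\phi\|+\|\phi\|\big)+C\nu^2\|\phi\|^2+C\tau\|\phi\,\d f\|^2 .
\end{align*}
Absorb the last term and apply Young's inequality to the first.
\end{proof}

\subsection{Comparison with another section}
The first order term $B$ is not small when the black hole rotates. We control it by testing with a high power of the difference of the two sections.

\begin{proposition}\label{pro 5.3}
There are $\tau_0,c>0$ and an integer $k\geq2$ with the following property. Let $\tau\leq\tau_0$ and $\theta[f]=0$. For any section with $\tilde f\leq\nu$, the function $w=\max\{\tilde f-f,0\}$ satisfies
\begin{align}\label{eqn 5.1}
\int_SJ(\tilde f)\,\theta[\tilde f]\,w^{2k-1}\geq c\int_Sw^{2k}.
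\end{align}
For any section with $\tilde f\geq-\nu$, the same holds with $w=\max\{f-\tilde f,0\}$ and with $-\theta[\tilde f]$ in place of $\theta[\tilde f]$.
\end{proposition}
\begin{proof}
We prove the first statement; the second is obtained by reversing signs. On the set $\{w>0\}$ we have $-\nu<f<\tilde f\leq\nu$, so proposition \ref{pro 4.3} applies between the two sections. With $G=|\d f|/\delta$, it gives on this set
\begin{align*}
A(\tilde f)\,\d\tilde f-A(f)\,\d f&=A(\tilde f)\,\d w+O(Gw),\\
P(\tilde f)-P(f)&\geq cw,\\
B(\tilde f)\cdot\d\tilde f-B(f)\cdot\d f&=O(|\d w|+Gw),\\
Q(\tilde f)(\d\tilde f,\d\tilde f)-Q(f)(\d f,\d f)&=O\big(\delta^{-1}|\d w|^2+G|\d w|+G^2w\big).
\end{align*}
The functions $w^{2k-1}$ and $\phi=w^k$ are $C^1$, and they vanish with their differentials outside $\{w>0\}$. Subtract \eqref{eqn 3.3} for $f$ from \eqref{eqn 3.3} for $\tilde f$, multiply by $w^{2k-1}$ and integrate by parts. Since $w/\delta\leq2\tau$, the left side of \eqref{eqn 5.1} is at least
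\begin{align*}
\frac{c_1}{k}\|\d\phi\|^2+c_1\|\phi\|^2-\frac{C_1}{k}\|\phi\|\,\|\d\phi\|-C_1\int_S\big(G\phi|\d\phi|+(G+G^2)\phi^2+\tau|\d\phi|^2\big),
\end{align*}
where $c_1,C_1$ do not depend on $k$.

Fix $k\geq\max\{2,C_1^2/c_1^2\}$. By Young's inequality, the sum of the first three terms is at least $\frac{c_1}{2k}\|\d\phi\|^2+\frac{c_1}{2}\|\phi\|^2$. Lemma \ref{lem 5.2} says that $\|G\phi\|\leq C\tau(\|\phi\|+\|\d\phi\|)$, so the last integral is at most $C\tau(\|\phi\|^2+\|\d\phi\|^2)$. It is absorbed when $\tau_0$ is small.
\end{proof}

\begin{remark}
No Sobolev inequality or Schauder estimate on $(S,\gamma_0)$ was used. This is why the constants are independent of $\uH$.
\end{remark}

\section{Construction of marginally outer trapped surfaces}\label{sec 6}
In this section, we construct the MOTS and prove the main theorem.

\subsection{Existence between barriers}
The next proposition is a null counterpart of \cite{AM,Ei}. It does not use definition \ref{def 2.1}, and it is an application of classical elliptic theory. Barriers and the Leray--Schauder theorem were applied to the same equation in \cite{AHan} and \cite{AH2} respectively.

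\begin{proposition}\label{pro 6.1}
If two sections $f_-<f_+$ satisfy $\theta[f_-]<0<\theta[f_+]$, then there is a smooth $f$ with $f_-<f<f_+$ and $\theta[f]=0$.
\end{proposition}
\begin{proof}
Fix a reference metric on $S$ and substitute $2f=(f_++f_-)+(f_+-f_-)w$. As in \eqref{eqn 3.3}, the equation becomes
\begin{align*}
-\dv\big(\mathsf a(x,w)\,\d w\big)+\mathsf b(x,w,\d w)=0,\qquad|w|\leq1 .
\end{align*}
Here $\mathsf a$ is smooth and positive definite, $\mathsf b$ is a polynomial of degree at most two in $\d w$ with smooth coefficients, and $\pm\mathsf b(x,\pm1,0)>0$. These properties hold uniformly for
\begin{align*}
\mathsf a_s=s\mathsf a+(1-s)\mathrm{Id},\qquad\mathsf b_s=s\mathsf b+(1-s)w,\qquad0\leq s\leq1.
\end{align*}
Let $w$ be a $C^2$ solution of one of these equations with $|w|\leq1$. Evaluating the equation at an extremum shows that $|w|<1$. The estimates of Ladyzhenskaya--Ural'tseva \cite[chapter 4]{LU} give $\|w\|_{C^{1,\beta}}<R_0$. Here $\beta\in(0,1)$ and $R_0$ depend only on the reference metric, the ellipticity and $C^1$ norm of $\mathsf a_s$, and the constant in $|\mathsf b_s|\leq C(1+|\d w|^2)$.

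Let $\mathcal O\subset C^{1,\beta}(S)$ be the open set on which $\max|w|<1$ and $\|w\|_{C^{1,\beta}}<R_0$. For $w\in\overline{\mathcal O}$, let $z=\mathcal T_sw\in C^{2,\beta}(S)$ solve
\begin{align*}
-\dv\big(\mathsf a_s(x,w)\,\d z\big)+z=w-\mathsf b_s(x,w,\d w).
\end{align*}
By the Schauder estimates, $\mathcal T_s$ is a compact homotopy. It has no fixed point on $\partial\mathcal O$, and $\mathcal T_0=0$. Hence $\mathrm{Id}-\mathcal T_1$ has Leray--Schauder degree one on $\mathcal O$, and $\mathcal T_1$ has a fixed point. It is smooth by elliptic regularity.
\end{proof}

\subsection{The main theorem}
The stability operator of a MOTS $\Sigma_f$ in $\uH$ is $\calL\psi=\frac{\d}{\d s}\theta[f+s\psi]\big|_{s=0}$. Its eigenvalue $\lambda_1$ of least real part is real and has a positive eigenfunction \cite[lemma 4.1]{AMS}. The MOTS is \emph{strictly stable} if $\lambda_1>0$.

\begin{theorem}\label{thm 6.2}
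There are $C_*,C,c>0$, depending only on $n$ and $\Lambda$, with the following property. Let $(M,g,u,t)$ have a horizon layer of width $\nu$ with constant $\Lambda$. Then every incoming null hypersurface which crosses $\{|u|\leq C_*\nu\}$ has exactly one section $\Sigma_f$ which is a MOTS. Moreover:
\begin{enumerate}[label=\alph*.]
\item $|f|<\nu$, and the mean value of $|\nabla f|^2$ on $\Sigma_f$ is at most $C\nu^2$.
\item A section with $\theta[\tilde f]\leq0$ satisfies $\tilde f\leq f$, and a section with $\theta[\tilde f]\geq0$ satisfies $\tilde f\geq f$.
\item $\Sigma_f$ is strictly stable, with $\lambda_1\geq c$.
\item $\Sigma_f$ is marginally trapped if and only if $\tr\uchi\geq0$ along it.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $C_*=1/\tau_0$ and $\delta=C_*\nu$. By \ref{H2} we have $\theta[-\nu]<0<\theta[\nu]$, so proposition \ref{pro 6.1} gives a MOTS with $|f|<\nu$. Lemma \ref{lem 5.2} with $\phi=1$ completes a.

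If $\theta[\tilde f]\leq0$, then $\tilde f<\nu$ by lemma \ref{lem 5.1}, and \eqref{eqn 5.1} forces $\tilde f\leq f$. The other half of b is symmetric. Uniqueness follows from b.

Let $\psi>0$ satisfy $\calL\psi=\lambda_1\psi$. Apply \eqref{eqn 5.1} to $\tilde f=f+s\psi$, divide by $s^{2k}$ and let $s\downarrow0$. We get $\lambda_1\int J(f)\psi^{2k}\geq c\int\psi^{2k}$, which proves c. Finally, the future incoming null expansion of any section is $-\tr\uchi$, which proves d.
\end{proof}

Statement b is the null comparison principle of An--He \cite{AH1}, here for all sections. Combining the theorem with proposition \ref{pro 2.3} gives the following.

\begin{corollary}\label{cor 6.3}
For each model and compact set $\mathcal K$ there are $\epsilon_0,C>0$ with the following property. In an $\epsilon$-perturbation with $0<\epsilon\leq\epsilon_0$, every incoming null hypersurface which crosses $\{|u|\leq C\epsilon\}$ contains exactly one MOTS, and this MOTS is strictly stable. Under the hypotheses of proposition \ref{pro 2.3}.b, it suffices to cross $\{|u|\leq C\epsilon^2\}$.
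\end{corollary}

\begin{remark}
Suppose that $\uH$ is generated by a surface of class $C^{3,\beta}$ only. Then $\gamma,\uchi,\eta,\omega$ and their $u$-derivatives are $C^{1,\beta}$, and the same proof applies, with $f\in C^{2,\beta}$. This covers the hypersurfaces of \cite[theorem 10.9]{Le}, which cross a layer of fixed width. The surface found there is therefore the only MOTS in its hypersurface. We do not reprove the higher Sobolev bounds of \cite{Le}, which use the corresponding norms of the hypersurface.
\end{remark}

\subsection{Dependence on the hypersurface}
Strict stability allows us to apply the argument of \cite{AMS}. It gives the exact derivative of the map from hypersurfaces to MOTS, for which an approximation was studied in \cite[section 11]{Le}.

\begin{corollary}
For a smooth one-parameter family of hypersurfaces as in theorem \ref{thm 6.2}, the MOTS depend smoothly on the parameter. Write their normal velocity as $\psi\uL+\xi\ell$, where $\xi$ is determined by the motion of the hypersurface. Then
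\begin{align*}
\psi=\calL^{-1}\big[\big(|\chi_\ell|^2+\Ric(\ell,\ell)\big)\xi\big],
\end{align*}
where $\chi_\ell$ is the second fundamental form of the MOTS in the direction $\ell$.
\end{corollary}
\begin{proof}
Since $\lambda_1>0$, the operator $\calL:C^{2,\beta}\to C^{0,\beta}$ is invertible. Smoothness follows from the implicit function theorem, uniqueness and elliptic regularity. By the Raychaudhuri equation, the variation of the expansion is $\calL\psi-(|\chi_\ell|^2+\Ric(\ell,\ell))\xi$, and it must vanish.
\end{proof}

\section{Perturbed Kerr--Newman spacetime for all advanced times}\label{sec 7}
In this section, we allow the advanced time to be unbounded and impose no gauge condition. Let $m>0$ and $a^2+\mathfrak e^2<m^2$. In ingoing coordinates $(v,r,\vartheta,\varphi)$, the Kerr--Newman metric is given by
\begin{align}\label{eqn 7.1}
\Xi\,g_0^{-1}=\mu\,\partial_r^2+2\big((r^2+a^2)\partial_v+a\partial_\varphi\big)\partial_r+\partial_\vartheta^2+\Big(a\sin\vartheta\,\partial_v+\frac{\partial_\varphi}{\sin\vartheta}\Big)^2,
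\end{align}
where $\Xi=r^2+a^2\cos^2\vartheta$ and $\mu=r^2-2mr+a^2+\mathfrak e^2$. Let $r_+$ be the larger root of $\mu$. The horizon $r=r_+$ is generated by the Killing field $K$ and has surface gravity $\kappa$, where
\begin{align*}
K=\partial_v+\frac{a}{r_+^2+a^2}\partial_\varphi,\qquad\kappa=\frac{r_+-m}{r_+^2+a^2}>0 .
\end{align*}
The field $K$ is timelike just outside the horizon, and $t=v-r$ has timelike gradient near it. The next lemma is proved in appendix \ref{app A}.

\begin{lemma}\label{lem 7.1}
For $|r-r_+|$ small there is an optical function $u_0=(r-r_+)e^{-\kappa v+\upsilon(r,\vartheta)}$, with $\upsilon$ smooth, which makes this region a model. Moreover, $g_0(Du_0,Dr)$ has the sign of $r-r_+$.
\end{lemma}

\begin{theorem}\label{thm 7.2}
For each sufficiently small $\rho>0$ there are $\epsilon_0,C>0$ with the following property. Let $g$ be a metric on $\mathbb R_v\times\{|r-r_+|<2\rho\}\times\mathbb S^2$ with $\|g-g_0\|_{C^3}\leq\epsilon\leq\epsilon_0$, in a norm invariant under translation in $v$. Let $\uH\cong[0,1]\times S$, with $S$ closed and connected, be any null hypersurface in $\{|r-r_+|\leq\rho\}$ whose generators run to the future from $r=r_++\rho$ to $r=r_+-\rho$. Then $\uH$ contains exactly one MOTS. It is strictly stable and lies in $\{|r-r_+|\leq C\epsilon\}$.
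\end{theorem}
\begin{proof}
\emph{Step i. The variation of $t$ along a generator is uniformly bounded.} Suppose that this fails however small $\epsilon_0$ is. Translating in $v$ and passing to a limit, we find a future null geodesic $\Gamma$ of $g_0$ which starts at $r=r_++\rho$ and stays in $|r-r_+|\leq\rho$ as $t\to\infty$. We exclude this by the usual red-shift argument; compare \cite{Hi}.

Let dots denote affine derivatives and let $z=-g_0(K,\dot\Gamma)/\dot t$. The quantities $z$, $\d r/\d t$ and $\ddot t/\dot t^{\,2}$ are continuous, $v$-independent functions of the point and the null direction. On the horizon $Dr=\Xi^{-1}(r_+^2+a^2)K$, so $\d r/\d t\leq-z\leq0$ there. Also $z$ vanishes there only in the direction $K$, for which $\ddot t/\dot t^{\,2}=-\kappa$. By compactness there is $z_0>0$ such that, in $|r-r_+|\leq\rho$ with $\rho$ small,
\begin{align*}
z\leq2z_0\ \Rightarrow\ -\ddot t/\dot t^{\,2}\geq\kappa/2,\qquad\qquad z\geq z_0\ \Rightarrow\ \d r/\d t\leq-z_0/2 .
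\end{align*}
Initially $z>0$, because $K$ is timelike. Since $g_0(K,\dot\Gamma)$ is conserved, $\d z/\d t=-z\,\ddot t/\dot t^{\,2}$. So $z$ reaches $z_0$ in finite time and never falls below it afterwards. Then $r$ decreases at a definite rate, a contradiction.

\emph{Step ii. The oscillation of $t$ on $\uH$ is uniformly bounded.} The initial boundary of $\uH$ is a closed spacelike surface in the cylinder $r=r_++\rho$, on which $K$ is uniformly timelike for $g$. Its projection along $K$ to $\mathbb S^2$ is a covering, hence a diffeomorphism. So it is the graph of a function $v$ on $\mathbb S^2$. Since it is spacelike, the gradient of this function is bounded in terms of $\rho$. After a translation, step i gives
\begin{align*}
\uH\subset\mathcal D=\{|t|\leq t_1,\ |r-r_+|\leq\rho\},
\end{align*}
where $t_1$ depends only on $g_0$ and $\rho$.

\emph{Step iii. Construction of $u$.} By lemma \ref{lem 7.1}, the integral curves of $Du_0$ followed to the past from $\mathcal D$ stay in $|r-r_+|\leq\rho$ until they reach $t=-t_1-1$. We solve the eikonal equation for $g$ by the method of characteristics, with $u=u_0$ on this spacelike hypersurface. The Hamiltonian vector field and the initial covectors differ from those for $g_0$ by $O(\epsilon)$ in $C^2$. So do the flows, and their projections to spacetime remain diffeomorphisms. Hence $u$ exists in a fixed neighbourhood of $\mathcal D$, with $\|u-u_0\|_{C^3}\leq C\epsilon$.

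Thus $(g,u)$ is an $O(\epsilon)$-perturbation. On the two boundary components of $\uH$ we have $u\geq c$ and $u\leq-c$, where $c>0$ depends only on $g_0$ and $\rho$. So $\uH$ is incoming and crosses $\{|u|\leq c\}$. Now apply proposition \ref{pro 2.3} and theorem \ref{thm 6.2}.
\end{proof}

\begin{remark}
The theorem fails for the extremal metric with $a=0$ and $\mathfrak e=m$. Take $\uH=\{v=0\}$. If the charge is decreased slightly, the two roots of $\mu$ give two MOTS in $\uH$. If it is increased slightly, all spheres of symmetry have positive expansion, and the argument of lemma \ref{lem 5.1} shows that $\uH$ contains no MOTS.
\end{remark}

\section{Optimality of the width}\label{sec 8}
In this section, we show that the orders $\epsilon$ and $\epsilon^2$ in corollary \ref{cor 6.3} cannot be improved. Consequently the order $\nu$ in theorem \ref{thm 6.2} cannot be improved either.

\begin{theorem}\label{thm 8.1}
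There is a Schwarzschild model which has, for each large integer $j$, the following three perturbations. Each contains an incoming null hypersurface $\uH_j$ crossing $\{|u|\leq\frac34j^{-2}\}$.
\begin{enumerate}[label=\alph*.]
\item An $O(j^{-2})$-perturbation, isometric to part of a Vaidya spacetime with increasing mass, in which $\uH_j$ contains two disjoint MOTS.
\item A vacuum $O(j^{-1})$-perturbation, satisfying the hypotheses of proposition \ref{pro 2.3}.b, in which $\uH_j$ contains two disjoint MOTS.
\item An $O(j^{-2})$-perturbation in which neither $\uH_j$ nor any smooth extension of it along its generators contains a MOTS.
\end{enumerate}
\end{theorem}

The mechanism can be seen in \eqref{eqn 4.1}. When $|p|^2L\Theta$ is of order one, the expansion $\Theta$ need not increase along the generators of $\uH$.

\subsection{The metrics}
For $|V|\leq\frac54$, define $v$ by $\d V=e^{v/2}\d v$ with $v=0$ at $V=-\frac54$. Given a function $q(V)$, define a mass function by
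\begin{align*}
2m=1+j^{-2}m_1(V),\qquad m_1'=-e^{v/2}q',\qquad m_1(-\tfrac54)=-q(-\tfrac54).
\end{align*}
For small $|u|$, let $r(u,v)$ solve $2\partial_vr=1-2m/r$ with $r(u,0)=1+u$. The Vaidya metric with this mass function and the expansion of $\calC_u$ are
\begin{align*}
g_j=2e^{-v/2}\partial_ur\,\d u\,\d V+r^2\cg,\qquad\Theta=\frac{r-2m}{r^2\partial_ur}.
\end{align*}
They depend smoothly on $j^{-2}$. For $j=\infty$ we obtain a Schwarzschild model $g_0$, with $t=V-u$, which equals $2\,\d u\,\d V+\cg$ on $u=0$.

To first order in $(u,j^{-2})$ we have $2\partial_vr=r-2m$ and $\Theta=e^{-v/2}(r-2m)$. To the same order, therefore, $\partial_V\Theta=j^{-2}q'$. Using the value at $v=0$, we find $\Theta=u+j^{-2}q(V)+O(u^2+j^{-4})$. So for large $j$, the following hold on $M_j=\{|u|<6j^{-2},\ |V|<\frac54\}\times\mathbb S^2$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The metric has the form $2\Omega^2\d u\,\d V+\mathsf g_{AB}(\d x^A-b^A\d u)(\d x^B-b^B\d u)$, and $g_j-g_0=O(j^{-1})$ in every $C^k$ norm.
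\item\label{P2} $|j^2\Theta-j^2u-q(V)|\leq10^{-5}$.
\end{enumerate}
For c we take $q\equiv2$. For a and b we take
\begin{align}\label{eqn 8.1}
q(V)=V^3-\big(\tfrac{19}{4}+\tfrac1{512}\big)V .
\end{align}
Then $q'<0$ for $|V|\leq\frac54$, so the mass increases. In appendix \ref{app B} we construct vacuum metrics on $M_j$ which satisfy \ref{P1} and \ref{P2} with the same $q$. By \ref{P2}, $\Theta$ changes sign on each generator of $\calC_0$, so these metrics satisfy the hypotheses of proposition \ref{pro 2.3}.b. The proof of a and b uses only \ref{P1} and \ref{P2}.

\subsection{The hypersurface}
Let $\sigma=j^2u$. A graph $V=h(\sigma,x)$ is null if and only if
\begin{align}\label{eqn 8.2}
\partial_\sigma h=\tfrac12j^{-2}\Omega^2|\d h|^2_{\mathsf g}-j^{-2}b^A\partial_Ah .
\end{align}
We prescribe $h(0,x)=\cos j\vartheta$, where $\vartheta$ is the polar angle. The equation $\partial_\sigma h=\frac12|\d h|^2_{j^2\cg}$ with this initial value has the solution $\mathsf h(\sigma,j\vartheta)$, where
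\begin{align}\label{eqn 8.3}
\mathsf h(\sigma,y)=\cos z-\tfrac12\sigma\sin^2z,\qquad y=z+\sigma\sin z .
\end{align}
For $|\sigma|<1$ the function $\mathsf h$ is smooth, even and $2\pi$-periodic in $y$, and $|\mathsf h|\leq1$. So $\mathsf h(\sigma,j\vartheta)$ is smooth at the poles. For $|\sigma|\leq\frac34$, its derivatives with respect to $j^2\cg$ are bounded uniformly in $j$.

The metrics $j^2\cg$ have uniformly bounded geometry. Measured in them, the coefficients of the two equations differ by $O(j^{-1})$, together with all derivatives in $(\sigma,V,x)$, by \ref{P1}. By the method of characteristics, \eqref{eqn 8.2} has a smooth solution for $|\sigma|\leq\frac34$ when $j$ is large, and $h-\mathsf h(\sigma,j\vartheta)\to0$ in $C^2$ with respect to $\d\sigma^2+j^2\cg$. Its graph $\uH_j$ crosses $\{|u|\leq\frac34j^{-2}\}$.

\subsection{Proof of theorem \ref{thm 8.1}}
\begin{proof}[Proof of a and b]
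We construct four ordered sections whose expansions alternate in sign. Fix $\sigma\in\{\pm\frac13,\pm\frac16\}$ and put $F(y)=q(\mathsf h(\sigma,y))$. Let $\langle\cdot\rangle$ denote the average in $y$ over a period. From \eqref{eqn 8.3} and $\d y=(1+\sigma\cos z)\d z$,
\begin{align}\label{eqn 8.4}
\langle\mathsf h\rangle=\frac\sigma4,\qquad\langle\mathsf h^3\rangle=\frac{3\sigma}{16}+\frac{\sigma^3}{128},\qquad\text{so}\qquad\sigma+\langle F\rangle=\frac{\sigma}{128}\Big(\sigma^2-\frac1{16}\Big).
\end{align}

As $j\to\infty$, the function $F(j\vartheta)$ converges weakly to $\langle F\rangle$ on the unit sphere. In particular its mean value $F_j$ tends to $\langle F\rangle$. Let $\zeta(\vartheta)$ be the solution of $\Delta_{\cg}\zeta=F(j\vartheta)-F_j$ with mean zero. Integrating this equation from either pole gives $|\zeta'|\leq C\sin\vartheta$. Hence the eigenvalues $\zeta'\cot\vartheta$ and $\zeta''$ of the Hessian are bounded. By compactness and the weak convergence, $\zeta\to0$ in $C^1$.

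Consider the surface $\Sigma\subset\uH_j$ given by
\begin{align*}
u=f(x)=j^{-2}(\sigma+\zeta(x)),\qquad V=\tilde h(x)=h(\sigma+\zeta(x),x).
\end{align*}
With respect to $\cg$ we have
\begin{align*}
\d f=o(j^{-2}),\quad\nabla^2f=O(j^{-2}),\quad\tilde h=\mathsf h(\sigma,j\vartheta)+o(1),\quad\d\tilde h=O(j),\quad\nabla^2\tilde h=O(j^2).
\end{align*}
The $V$-derivatives of the metric coefficients are $O(j^{-1})$ by \ref{P1}. So the induced metric of $\Sigma$ tends to $\cg$ uniformly and has bounded first derivatives. Thus $\Sigma$ is a section, and
\begin{align*}
j^2\Delta_\Sigma f=F(j\vartheta)-\langle F\rangle+o(1).
\end{align*}
Lemma \ref{lem 4.1} applies along $\Sigma$ with $\delta=\frac34j^{-2}$, and gives $|p|^2+|\omega|+|\uchi|=O(j^2)$. Since $\chi=O(j^{-1})$, we have $\eta=O(1)$ by \eqref{eqn 4.2}. The gradient terms in \eqref{eqn 3.2} are therefore $o(j^{-2})$. By \ref{P2}, the expansion $\theta$ of $\Sigma$ satisfies
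\begin{align*}
\big|j^2\theta-\sigma-\langle F\rangle\big|\leq10^{-5}+o(1).
\end{align*}
For $\sigma=-\frac13,-\frac16,\frac16,\frac13$, the last expression in \eqref{eqn 8.4} has the signs $-,+,-,+$, and its absolute value exceeds $4\cdot10^{-5}$. Proposition \ref{pro 6.1} gives one MOTS between the first two sections and another between the last two.
\end{proof}

\begin{proof}[Proof of c]
Here $g_j$ is the Schwarzschild metric with $2m=1-2j^{-2}$, and $\Theta$ has the sign of $\sigma+2$. By the argument of lemma \ref{lem 5.1}, a section which is a MOTS lies in $\{\sigma=-2\}$.

The hypersurface $\uH_j$ is axisymmetric. Continue its generators near the north pole as geodesics to $\sigma=-2$. In the variables $(\sigma,z)$ they converge in $C^1$ to the characteristics in \eqref{eqn 8.3}. At $z=0$, the derivative $\partial_zy=1+\sigma$ changes sign at $\sigma=-1$. So for large $j$ the axial generator has a focal point near $\sigma=-1$, and no smooth extension of $\uH_j$ has a section in $\{\sigma=-2\}$.
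\end{proof}

\begin{remark}
These examples concern MOTS. We do not know whether an incoming null hypersurface which fails to cross the layer can contain two MOTS that are both marginally trapped.
\end{remark}

\appendix
\section{Proof of lemma \ref{lem 7.1}}\label{app A}
Optical functions of this kind were introduced for the Kerr metric by Pretorius--Israel \cite{PI}. We construct one from the bifurcation sphere. In the Kruskal extension \cite{Ca} there are smooth coordinates
\begin{align*}
V=e^{\kappa v},\qquad U=e^{-\kappa v}(r-r_+)F(r),
\end{align*}
with $F$ smooth and positive, in which $K=\kappa(V\partial_V-U\partial_U)$. Through each sphere $\{U=c,\ V=0\}$ passes one null hypersurface transversal to $\{V=0\}$. Near the bifurcation sphere these hypersurfaces form a smooth foliation, and we set $u_0=c$ on them. The leaf $u_0=0$ is $\{U=0\}$. It is a Killing horizon, so $\chi=0$ on it.

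The quotient $u_0/U$ is smooth and positive. The construction commutes with the isometries generated by $K$ and $\partial_\varphi$, so the quotient is invariant under them. It equals $1$ on $\{V=0\}$. It also equals $1$ on $\{U=0\}$, since the orbits of $K$ there tend to the bifurcation sphere. Hence in $V>0$ the function $u_0$ has the stated form, it extends to all $v$, and $\upsilon(r_+,\cdot)$ is constant.

Let $\psi=\log|u_0|$ and
\begin{align*}
Y=\Xi\,g_0^{-1}(\d\psi,\d r)=\mu\,\partial_r\psi-\kappa(r^2+a^2).
\end{align*}
This function is smooth across the horizon, where it equals $\mu'(r_+)-\kappa(r_+^2+a^2)=\kappa(r_+^2+a^2)>0$. This proves the last assertion of the lemma. By \eqref{eqn 7.1}, the eikonal equation and the wave operator give
\begin{gather*}
Y^2=\kappa^2(r^2+a^2)^2-\mu\big(\kappa^2a^2\sin^2\vartheta+(\partial_\vartheta\upsilon)^2\big),\\
\Box u_0=u_0\,\Box\psi=\lambda u_0,\qquad\lambda=\Xi^{-1}\big(\partial_rY+\Delta_{\cg}\upsilon\big).
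\end{gather*}
Differentiating the first identity in $r$ at $r_+$, we obtain
\begin{align*}
\lambda|_{r=r_+}=\frac{\kappa\,(2r_+-\kappa a^2\sin^2\vartheta)}{r_+^2+a^2\cos^2\vartheta}.
\end{align*}
This is positive, because $\kappa a^2<r_+-m$. Since $\lambda$ is independent of $v$, it is positive whenever $|r-r_+|$ is small. \qed

\section{Vacuum metrics for theorem \ref{thm 8.1}}\label{app B}
Let $q$ be as in \eqref{eqn 8.1}. We choose a shear whose integrated flux is almost independent of the angle, in the spirit of \cite{LY}. By a partition of unity, there are trace-free symmetric tensor fields $\Psi_1,\dots,\Psi_I$ on $(\mathbb S^2,\cg)$ with $\sum_i|\Psi_i|^2=1$. Put
\begin{align*}
\Psi(V,x)=\sqrt{-2q'(V)}\,\sum_{i=1}^I\cos(ilV)\,\Psi_i(x).
\end{align*}
By the Riemann--Lebesgue lemma we can fix the integer $l$ so large that, for all $V$ and $x$,
\begin{align}\label{eqn B.1}
\Big|q(V)-q(-\tfrac54)+\int_{-5/4}^V|\Psi|^2\,\d V'\Big|\leq10^{-6}.
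\end{align}

We pose characteristic data with $\Omega=1$ on $\{u=6j^{-2}\}\cup\{V=-\frac54\}$, as follows.
\begin{enumerate}[label=\alph*.]
\item On $V=-\frac54$, we set $\mathsf g=(1+u-6j^{-2})^2\cg$ and $b=0$.
\item On the sphere of intersection, the torsion is zero and $\Theta=j^{-2}(6+q(-\frac54))$.
\item On $u=6j^{-2}$, the metric $\mathsf g$ is conformal to $\cg\exp\big(2j^{-1}\int_{-5/4}^V\Psi\,\d V'\big)$.
\end{enumerate}
The conformal factor in c is determined by the Raychaudhuri equation
\begin{align*}
\partial_V\Theta=-\tfrac12\Theta^2-j^{-2}|\Psi|^2+O(j^{-3}).
\end{align*}
For large $j$ it is solvable on $|V|\leq\frac54$, and by \eqref{eqn B.1}
\begin{align}\label{eqn B.2}
|j^2\Theta-6-q(V)|\leq10^{-6}+O(j^{-1})\qquad\text{on }u=6j^{-2}.
\end{align}
The data depend smoothly on $j^{-1}$, and for $j^{-1}=0$ they are the data of $g_0$.

We use Luk's extension \cite{Lu} of Rendall's theorem \cite{Re}. It states that smooth characteristic data satisfying the constraints have a smooth vacuum development, in double null form, in a future neighbourhood of the whole outgoing initial hypersurface. The width of this neighbourhood and the bounds on the solution depend only on bounds for the data. So for large $j$ the development $g_j$ contains $M_j$. By propagation of regularity, its derivatives of each order are bounded uniformly in $j$.

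On $u=6j^{-2}$, all derivatives of $g_j$ are determined from the data by ordinary differential equations along the generators \cite{Re}. They therefore depend smoothly on $j^{-1}$, and differ from those of $g_0$ by $O(j^{-1})$. Since $M_j$ has width $12j^{-2}$, the uniform bounds give \ref{P1}. In particular $\partial_u\Theta=1+O(j^{-1})$ on $M_j$. Together with \eqref{eqn B.2}, this gives \ref{P2}. \qed

\end{document}
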